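# A short proof, without weights, of the second-order KdV approximation for a Boussinesq equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wayne and Wright proved that two KdV waves, corrected by transport and linearized KdV equations, approximate long waves of a Boussinesq equation with error $O(\epsilon^{11/2})$ for times $O(\epsilon^{-3})$. Their proof controls the corrections term by term in weighted Sobolev spaces. We replace that analysis by the product rule and the Cauchy–Schwarz inequality. The resulting proof is short, needs only that the data have bounded primitives, and loses fewer derivatives.

## 1. The theorem

The Boussinesq equation $\theta_{tt}-\theta_{xx}=(\theta^2)_{xx}+\theta_{ttxx}$ on $\mathbb R$ is written, with $\theta=u+v$, as

$$
u_t=-\lambda\big(u+\tfrac12(u+v)^2\big),\qquad v_t=\lambda\big(v+\tfrac12(u+v)^2\big),\qquad \lambda=\partial_x(1-\partial_x^2)^{-1/2}. \tag{1}
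$$

All functions are real. The data are $u(x,0)=\epsilon^2U_0(\epsilon x)$ and $v(x,0)=\epsilon^2V_0(\epsilon x)$. Put

$$
X=\epsilon x,\qquad \tau=\epsilon t,\qquad \delta=\epsilon^2,\qquad D_\pm=\partial_\tau\pm\partial_X .
$$

A prime or $\partial$ denotes $\partial_X$. We regard every profile as a function of $(X,\tau)$. On a profile $f(X\mp\tau,T)$ with $T=\delta\tau$, the operator $D_\pm$ acts as $\delta\partial_T$. Set

$$
\kappa(U)=\tfrac12(U''+U^2),\qquad K(U)=\tfrac38U''''+\tfrac14(U^2)''-\tfrac14U^3 .
$$

In this notation the modulation equations of Wayne and Wright [WW] are

$$
\begin{aligned}
D_+U&=-\delta\,\kappa(U)', & D_-V&=\delta\,\kappa(V)',\\
D_+A&=-(UV+\tfrac12V^2)', & D_-B&=(UV+\tfrac12U^2)',\\
D_+F&=-\delta(\tfrac12F''+UF)'+\delta J^1,\quad & D_-G&=\delta(\tfrac12G''+VG)'+\delta J^2 ,
\end{aligned}\tag{2}
$$

with $(U,V)=(U_0,V_0)$ and $A=B=F=G=0$ at $\tau=0$. The sources are given by

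$$
\begin{aligned}
J^1&=-\big(\tfrac12a''+Ua+K(U)\big)',\quad & D_+a&=-(UV)',\quad & a|_{\tau=0}&=\tfrac14V_0^2,\\
J^2&=\big(\tfrac12b''+Vb+K(V)\big)', & D_-b&=(UV)', & b|_{\tau=0}&=\tfrac14U_0^2 .
\end{aligned}\tag{3}
$$

In the notation of [WW], $a=\frac14V_0^2(X-\tau)+\alpha$ and $b=\frac14U_0^2(X+\tau)+\beta$. The approximation is

$$
\bar w(x,t)=\epsilon^2(U,V)+\epsilon^4(A+F,\;B+G).
$$

Let $H^\sigma(4)=\{f:(1+X^2)^2f\in H^\sigma\}$.

**Theorem A** ([WW, Theorem 2]). *Fix $T_0,C_I>0$ and $\sigma\ge13$. There are $\epsilon_0,C>0$ such that, if $U_0,V_0$ have norm less than $C_I$ in $H^\sigma(4)\cap H^{\sigma+9}$ and $0<\epsilon<\epsilon_0$, then*

$$
\|(u,v)-\bar w\|_{H^{\sigma-13}\times H^{\sigma-13}}\le C\epsilon^{11/2}\qquad\text{for }0\le t\le T_0\epsilon^{-3}.
$$

We prove a stronger statement about the same $\bar w$.

**Theorem B.** *Fix $T_0,C_I>0$ and an integer $s\ge1$. There are $\epsilon_0,C>0$ with the following property. Suppose that $U_0=\Phi_0'$ and $V_0=\Psi_0'$, where*

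$$
\|U_0\|_{H^{s+10}},\ \|V_0\|_{H^{s+10}},\ \|\Phi_0\|_{L^\infty},\ \|\Psi_0\|_{L^\infty}\le C_I .
$$

*Then for $0<\epsilon<\epsilon_0$, system (1) has a unique solution in $C^1([0,T_0\epsilon^{-3}];H^s\times H^s)$, and*

$$
(u,v)(x,t)=\bar w(x,t)+\epsilon^6R(\epsilon x,\epsilon t),\qquad \sup_{0\le\tau\le T_0/\delta}\|R(\cdot,\tau)\|_{H^s\times H^s}\le C .
$$

*Theorem B implies Theorem A.* We use only that the data are bounded in $H^\sigma\cap L^1$. The $L^1$ bound gives bounded primitives. Take $s=\lfloor\sigma\rfloor-10$, so that $s\ge3$ and $s\ge\sigma-13$. Then use $\|R(\epsilon\,\cdot)\|_{H^s}\le\epsilon^{-1/2}\|R\|_{H^s}$ for $\epsilon\le1$. ∎

Adding the two components gives the estimate for $\theta$ in [WW, Corollary 1]. Theorem B also gives an $L^\infty$ error $O(\epsilon^6)$, the rate observed numerically in [WW, §5].

### Previous work

Schneider [S] justified the leading-order KdV approximation for (1). The only proof of Theorem A that I know is the original one. Wright's extension to water waves [W] reuses its weighted estimates. Khusnutdinova, Moore and Pelinovsky [KMP] proved a periodic analogue in $H^1$ using Fourier series. The recent unweighted, low-regularity results [HY, HJ, HG] concern the leading-order approximation for the good Boussinesq equation.

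Several ingredients below are known. The scheme of a residual estimate followed by an energy estimate is that of [KSM, S, WW], and our energy is a variant of the one in [WW]. Correctors of the form "wave times primitive of the opposite wave" appear in [KMP] and in Bambusi's normal form [B]. Béthuel, Gravejat, Saut and Smets [BGSS] used bounded primitives in the leading-order KdV limit of the Gross–Pitaevskii equation.

### What is new

The main difficulty in Theorem A is to show that interactions between the two waves cause no secular growth. We observe that having a bounded, slowly varying primitive is preserved by conservation laws and by products (Lemma 1). Consequently every interaction term, at both orders, is removed by the same product-rule identity (Lemma 2).

| Task | In [WW] | Here |
|---|---|---|
| KdV input | Persistence of weighted norms (Theorem 1) | Ordinary $H^n$ bounds |
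| Interaction of opposite waves | Weighted integral estimate (Lemma 3) | Product rule |
| Linearized KdV | Coupled weighted and unweighted energy estimates (Lemmas 4–7) | The unweighted estimate alone |
| Corrector of order $\epsilon^6$ | Three families of sources, with four exceptional terms treated separately (Lemma 8) | One application of Lemma 2 |

No result of [WW] is used. Apart from textbook facts, the only external input is the $H^n$ well-posedness of KdV.

## 2. Notation and standard facts

Let $0<\delta\le1$ and $I=[0,T_0/\delta]$. Constants depend only on $s,T_0,C_I$. For a function space $Y$, "$f=O(\delta^m)$ in $Y$" means that $f\in C(I;Y)$ and $\sup_I\|f\|_Y\le C\delta^m$. When $Y=H^k$ we write $f=O_k(\delta^m)$.

Primitives will lie in the Zhidkov space

$$
Z^k=\{f\in L^\infty: f'\in H^k\},\qquad \|f\|_{Z^k}=\|f\|_{L^\infty}+\|f'\|_{H^k}.
$$

Sobolev embedding gives $H^{k+1}\subset Z^k\subset W^{k,\infty}$. Hence $\|fw\|_{H^k}\le C\|f\|_{Z^k}\|w\|_{H^k}$, and $Z^k$ is an algebra. So is $H^k$ for $k\ge1$.

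**KdV.** For an integer $n\ge3$ and data in $H^n$, KdV has a unique solution in $C([0,T_0];H^n)$, bounded in terms of $n$, $T_0$ and the norm of the data [BS]. Thus

$$
U,V=O_{s+10}(1).
$$

**Transport.** Integration along characteristics gives, in $H^k$ or $L^\infty$,

$$
\sup_I\|f\|\le\|f(0)\|+T_0\delta^{-1}\sup_I\|D_\pm f\| . \tag{4}
$$

**Linearized KdV.** Let $k=s+5$, $w(0)\in H^k$ and $g\in C(I;H^k)$. The equation $D_+w=-\delta(\frac12w''+Uw)'+\delta g$ has a unique solution in $C(I;H^k)$, and

$$
\sup_I\|w\|_{H^k}\le C\big(\|w(0)\|_{H^k}+\sup_I\|g\|_{H^k}\big). \tag{5}
$$

Indeed, $\partial$ and $\partial^3$ are skew. For $i\le k$, the only term of $\langle\partial^{i+1}(Uw),\partial^iw\rangle_{L^2}$ containing $\partial^{i+1}w$ equals $-\frac12\int U'(\partial^iw)^2$. So $\frac{d}{d\tau}\|w\|_{H^k}^2\le C\delta(\|w\|_{H^k}^2+\|g\|_{H^k}^2)$, and Gronwall's inequality applies. As usual, the same estimate for the Fourier-truncated equation gives existence, and the case $i=0$ gives uniqueness. In particular, $F\in C(I;H^{s+5})$ is well defined for each $\delta$.

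**Symmetry.** The reflection $X\mapsto-X$ exchanges the equations for $(u,U,A,a,F)$ with those for $(v,V,B,b,G)$. We therefore give computations for the first family only.

## 3. Waves and pulses

**Definition.** A function $f$, depending on $\delta$, is a *right wave* if

$$
f=O(1)\ \text{in } Z^{s+3}\qquad\text{and}\qquad D_+f=O(\delta)\ \text{in } Z^s .
$$

A *right pulse* is a right wave that is also the derivative of a right wave. *Left* waves and pulses are defined with $D_-$ in place of $D_+$.

Constants are waves. By the product rule, sums and products of waves of one direction are waves of that direction.

**Lemma 1.** *Fix a direction, and let $D$ be the corresponding operator $D_\pm$.*

*(a) Suppose that $Dw=\delta j'$, where $w=O_{s+4}(1)$ and $j=O_{s+2}(1)$. Suppose also that $w(0)=f_0'$ with $\|f_0\|_{L^\infty}\le C$. Then $w$ is a pulse. It is the derivative of the wave $f$ defined by $Df=\delta j$, $f(0)=f_0$.*

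*(b) A product of two pulses is a pulse.*

*Proof.* (a) The embedding $H^{k+1}\subset Z^k$ shows that $w$ is a wave. The functions $f'$ and $w$ solve the same transport problem, so $f'=w$. By (4), $f=O(1)$ in $L^\infty$. Since also $Df=\delta j=O(\delta)$ in $Z^s$, $f$ is a wave.

(b) Let $w_1,w_2$ be pulses. Their product is a wave. As derivatives of waves, they satisfy $w_i=O_{s+3}(1)$ and $Dw_i=O_s(\delta)$. Put

$$
f=\int_{-\infty}^Xw_1w_2,\qquad\text{so that}\qquad Df=\int_{-\infty}^X(w_1Dw_2+w_2Dw_1).
$$

By Cauchy–Schwarz, $f=O(1)$ and $Df=O(\delta)$ in $L^\infty$. The two integrands are $O_{s+3}(1)$ and $O_s(\delta)$ respectively. So $f$ is a wave. ∎

**Lemma 2.** *Let $M=\sum_i f_i\,g_i'$ be a finite sum, where the $f_i$ are right waves and the $g_i$ are left waves. Then $S=-\frac12\sum_i(f_ig_i)'$ satisfies*

$$
S=O_{s+3}(1),\qquad D_+S+M'=O_s(\delta).
$$

*Proof.* Since $D_+=D_-+2\partial$,

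$$
D_+(fg)=2fg'+g\,D_+f+f\,D_-g . \tag{6}
$$

For a right wave $f$ and a left wave $g$, the product $fg$ is $O(1)$ in $Z^{s+3}$, and the last two terms of (6) are $O(\delta)$ in $Z^s$. Now apply $\partial$, which maps $Z^k$ to $H^k$. ∎

In particular, Lemma 2 applies to any right wave times a left pulse.

## 4. Proof of Theorem B

From now on $u,v$ denote the original unknowns divided by $\epsilon^2$, as functions of $(X,\tau)$. They have data $(U_0,V_0)$ and solve

$$
u_\tau+\Lambda\big(u+\tfrac\delta2(u+v)^2\big)=0,\qquad v_\tau-\Lambda\big(v+\tfrac\delta2(u+v)^2\big)=0, \tag{7}
$$

where $\Lambda=\partial(1-\delta\partial^2)^{-1/2}$. We must show that the solution exists on $I$ and that

$$
u=U+\delta(A+F)+O_s(\delta^2),\qquad v=V+\delta(B+G)+O_s(\delta^2). \tag{8}
$$

### Step 1. The correction in terms of pulses

Lemma 1(a), applied to KdV and its first two derivatives, shows that $U,U',U''$ are right pulses and $V,V',V''$ are left pulses. It also gives a right wave $\Phi$ and a left wave $\Psi$ with

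$$
\Phi'=U,\qquad \Psi'=V,\qquad D_+\Phi=-\delta\kappa(U),\qquad D_-\Psi=\delta\kappa(V).
$$

Both $\Phi$ and $\Psi$ are $O(1)$ in $Z^{s+10}$.

Put $P=F+a$ and $Q=G+b$. By (2) and (3),

$$
D_+P=-(UV)'-\delta\big(\tfrac12P''+UP+K(U)\big)',\qquad P(0)=\tfrac14V_0^2 . \tag{9}
$$

Define $p$ and $q$ by

$$
P=p-\tfrac12(U\Psi)',\qquad Q=q-\tfrac12(V\Phi)' . \tag{10}
$$

Identity (6) gives $D_+(U\Psi)=2UV+\delta\big(U\kappa(V)-\Psi\kappa(U)'\big)$. So the term $(UV)'$ cancels from the equation for $p$, leaving

$$
D_+p=-\delta\big(\tfrac12p''+Up+h\big)',
$$

where

$$
h=K(U)-\tfrac14(U\Psi)'''-\tfrac12U(U\Psi)'-\tfrac12U\kappa(V)+\tfrac12\Psi\kappa(U)'=O_{s+6}(1).
$$

The initial value $p(0)$ is bounded in $H^{s+5}$, and it has the bounded primitive $\frac14\int_{-\infty}^XV_0^2+\frac12U_0\Psi_0$. By (5), $p=O_{s+5}(1)$. Lemma 1(a) then shows that $p$ is a right pulse. By symmetry, $q=O_{s+5}(1)$ is a left pulse.

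Now set

$$
u_1=P-\tfrac14V^2,\qquad v_1=Q-\tfrac14U^2 .
$$

These functions are $O_{s+5}(1)$ and vanish at $\tau=0$. We claim that

$$
A+F=u_1+O_s(\delta),\qquad B+G=v_1+O_s(\delta). \tag{11}
$$

The KdV equation for $V$ gives

$$
D_+(\tfrac14V^2)=(\tfrac12V^2)'+\delta W',\qquad W=\tfrac14VV''-\tfrac18(V')^2+\tfrac16V^3 . \tag{12}
$$

Hence $e=A+F-u_1=A-a+\frac14V^2$ satisfies $D_+e=\delta W'$ and $e(0)=0$. By Lemma 1(b), $W$ is a left pulse. Lemma 2 with $M=W$ gives $S_0=O_s(1)$ such that $D_+(e+\delta S_0)=O_s(\delta^2)$. By (4), $e=O_s(\delta)$. This proves (11).

### Step 2. The residual

We choose $S_1,S_2=O_{s+3}(1)$ so that

$$
\tilde u=U+\delta u_1+\delta^2S_1,\qquad \tilde v=V+\delta v_1+\delta^2S_2
$$

solve (7) up to $O_s(\delta^3)$. For any $S_1,S_2$ of this size,

$$
\tilde u+\tfrac\delta2(\tilde u+\tilde v)^2=U+\delta\big[u_1+\tfrac12(U+V)^2\big]+\delta^2\big[S_1+(U+V)(u_1+v_1)\big]+O_{s+1}(\delta^3). \tag{13}
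$$

Apply Taylor's theorem to $(1+y)^{-1/2}$ on $y\ge0$. For $0\le m\le3$, it shows that the first $m$ terms of

$$
\partial+\tfrac12\delta\,\partial^3+\tfrac38\delta^2\partial^5
$$

differ from $\Lambda$ by an operator of norm at most $C\delta^m$ from $H^{s+2m+1}$ to $H^s$. The four terms on the right of (13) are $O_{s+7}(1)$, $O_{s+5}(\delta)$, $O_{s+3}(\delta^2)$ and $O_{s+1}(\delta^3)$. We use $m=3,2,1,0$ on them respectively. Up to $O_s(\delta^3)$, the residual of the first equation of (7) is then

$$
\begin{aligned}
&D_+U+\delta D_+u_1+\delta^2D_+S_1+\tfrac\delta2\big(U''+(U+V)^2\big)'\\
&\qquad+\delta^2\Big(\tfrac38U''''+\tfrac12u_1''+\tfrac14\big((U+V)^2\big)''+(U+V)(u_1+v_1)\Big)' .
\end{aligned}
$$

By (9) and (12),

$$
D_+u_1=-(UV+\tfrac12V^2)'-\delta\big(\tfrac12P''+UP+K(U)+W\big)' .
$$

Insert this and $D_+U=-\delta\kappa(U)'$. The terms of order $\delta$ cancel, and the residual becomes $\delta^2(D_+S_1+M')+O_s(\delta^3)$, where

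$$
M=\tfrac18(V^2)''+\tfrac12(UV)''-\tfrac14(U^2V+UV^2+V^3)-W+VP+(U+V)Q .
$$

Note that $M$ does not depend on $S_1$ or $S_2$. By (10),

$$
P=p-\tfrac12UV-\tfrac12U'\Psi,\qquad Q=q-\tfrac12UV-\tfrac12V'\Phi .
$$

Substitute these into $M$ and expand. One monomial is $-\frac12U'V\Psi=-\frac14U'(\Psi^2)'$, a right wave times the derivative of a left wave. Every other monomial is a constant multiple of

$$
(\text{a possibly empty product of }U,U',U'',p,\Phi)\times(\text{a nonempty product of }V,V',V'',q).
$$

The first factor is a right wave. The second is a left pulse by Lemma 1(b).

Lemma 2 therefore applies to $M$. It supplies $S_1=O_{s+3}(1)$ with $D_+S_1+M'=O_s(\delta)$. Choose $S_2$ symmetrically. Both residuals are then $O_s(\delta^3)$.

### Step 3. The energy estimate

The multiplier $\Lambda$ is skew, and its symbol gives

$$
\|\Lambda f\|_{H^k}\le\|f\|_{H^{k+1}},\qquad \|\Lambda f\|_{H^k}\le\delta^{-1/2}\|f\|_{H^k}. \tag{14}
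$$

So for fixed $\delta$, (7) is an ordinary differential equation in $H^s\times H^s$ whose vector field is Lipschitz on bounded sets. It has a unique solution, which continues as long as its norm stays bounded.

Put $\Theta=\tilde u+\tilde v$ and $\mu=1+2\delta\Theta$, and define the errors $r,z$ by

$$
u+v=\Theta+\delta^2r,\qquad v-u=\tilde v-\tilde u+\delta^2z .
$$

Since $u_1(0)=v_1(0)=0$, the initial values of $r$ and $z$ are bounded in $H^s$. By Step 2,

$$
r_\tau=\Lambda z+O_s(\delta),\qquad z_\tau=\Lambda(\mu r)+\delta^3\Lambda(r^2)+O_s(\delta).
$$

Also $\Theta=O_{s+3}(1)$ and $\Theta_\tau=\Lambda(\tilde v-\tilde u)+O_s(\delta^3)=O_s(1)$. Thus $|\mu_\tau|\le C\delta$, and $\frac12\le\mu\le2$ for small $\delta$. The energy

$$
E=\sum_{k=0}^s\int\Big(\mu\,(\partial^kr)^2+(\partial^kz)^2\Big)\,dX
$$

is therefore uniformly equivalent to $\|r\|_{H^s}^2+\|z\|_{H^s}^2$.

In $dE/d\tau$, the leading terms $\langle\mu\partial^kr,\Lambda\partial^kz\rangle+\langle\partial^kz,\Lambda(\mu\partial^kr)\rangle$ cancel by skewness. This leaves

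$$
\frac{dE}{d\tau}\le\sum_{k=0}^s\Big(\int\mu_\tau(\partial^kr)^2+2\big\langle\partial^kz,\ \Lambda[\partial^k,\mu]r+\delta^3\Lambda\partial^k(r^2)\big\rangle\Big)+C\delta E^{1/2}.
$$

The commutator $[\partial^k,\mu]r=2\delta[\partial^k,\Theta]r$ contains at most $s-1$ derivatives of $r$, so its $H^1$ norm is at most $C\delta\|r\|_{H^s}$. Apply the first bound of (14) to the commutator and the second to $r^2$. We obtain

$$
\frac{dE}{d\tau}\le C\delta\big(1+E+(\delta E)^{3/2}\big).
$$

As long as $\delta E\le1$, Gronwall's inequality gives

$$
1+E\le(1+E(0))\,e^{2CT_0}\le C_*,
$$

with $C_*$ independent of $\delta$. If $\delta<1/C_*$, then $\delta E$ never reaches $1$. Hence the solution exists on all of $I$, and $r,z=O_s(1)$.

It follows that $u=U+\delta u_1+O_s(\delta^2)$ and $v=V+\delta v_1+O_s(\delta^2)$. Together with (11), this is (8). Theorem B, and with it Theorem A, is proved. ∎

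**Remark.** The corrections $A,B,F,G$ are also individually $O_s(1)$. Lemma 2 with $M=UV+\frac12V^2$ gives $D_+(A-S)=O_s(\delta)$, so $A=O_s(1)$ by (4), and then $F=O_s(1)$ by (11). The auxiliary weighted bounds on $F,G$ in [WW, Proposition 1] are neither needed nor claimed here.
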